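\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Junction Conditions for Thin Walls of Positive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marolf and Yaida conjectured that the induced metric is continuous across any thin wall which is a limit of smooth spacetimes with positive energy. We resolve this question for the null and weak energy conditions, and find that the answer depends on how thickness is measured. If signals have bounded speed and the time needed to cross the wall tends to zero, then the null energy condition implies continuity. This holds in all spacetime dimensions at least three and for walls of any causal character, with no symmetry and no assumption on geodesics or derivatives of the metric inside the wall. For timelike walls with uniformly nondegenerate light cones, in dimensions at least four, we also prove that the Israel stress tensor satisfies the weak energy condition. On the other hand, if only the proper thickness and the volume of the wall tend to zero, then continuity can fail under the weak energy condition, even when both sides are flat.
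\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec1}

A sheet of matter in general relativity is usually modeled by joining two spacetimes along a hypersurface $\Sigma$. The formalism of Israel \cite{Israel} begins by requiring that the two induced metrics agree,
\begin{equation}\label{first}
h_+=h_-=:h,
\end{equation}
and then assigns to a timelike wall the surface stress tensor $\mathcal{S}$ given by
\begin{equation}\label{second}
8\pi\mathcal{S}=-[K]+\left(\operatorname{tr}_h[K]\right)h,
\end{equation}
where $[K]=K_+-K_-$ is the jump of the second fundamental form. Condition \eqref{first} also underlies the theory of null and general shells \cite{BarrabesIsrael,MarsSenovilla}, as well as the distributional treatment of Geroch and Traschen \cite{GerochTraschen}. It is not a consequence of the field equations, since smooth interpolations across an arbitrarily thin layer may violate it, and each interpolation solves the Einstein equations for some source. In Newtonian gravity, however, the potential can jump only across a dipole layer, and such a layer contains negative mass. This led Marolf and Yaida \cite{MarolfYaida} to conjecture that \eqref{first} holds for every thin wall limit of smooth spacetimes satisfying a suitable positive energy condition. They verified the conjecture for static spacetimes with spherical or planar symmetry. Without symmetry, they obtained it under the assumption that the approximating walls are crossed by well-behaved congruences of null geodesics. The latter assumption is restrictive, as a wall made of many small bodies will scatter light and form caustics. We are not aware of later progress.

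The first aim of this article is to prove the conjecture with no hypothesis on geodesics. A wall will be regarded as thin if signals, whose speed remains bounded, can cross it in a time that tends to zero. This involves only the light cones, and under it the null energy condition implies \eqref{first}. As in \cite{MarolfYaida} the energy condition enters through the focusing of light. Instead of following an entire congruence, we keep only the rays which are the first to arrive on the far side. These have no earlier focal points, whatever happens to the others, and they cover the transmitted wavefront. This is the mechanism behind Hawking's area theorem \cite{CDGH,Hawking} and, in Riemannian geometry, the Heintze-Karcher inequality \cite{HeintzeKarcher}. Related integral forms of the null energy condition are studied in \cite{CavallettiManiniMondino,Ketterer}.

Our second aim is to determine the sign of the surface energy. For time-symmetric initial data, positive energy at a corner is expressed by the mean curvature inequality $H_-\geq H_+$. Together with \eqref{first} this is the hypothesis of the positive mass theorems of Miao \cite{Miao} and, in the case of equality, Shi-Tam \cite{ShiTam}. Miao's proof passes from the corner to smooth metrics. Here we go in the opposite direction, and show that the spacetime form of this inequality is inherited from the smooth metrics. In order to obtain it for all observers, we prove that a wall obeying the null energy condition cannot carry signals along itself faster than the light speed of $h$.

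Finally we show that some condition on the crossing time is necessary. We construct walls which satisfy the weak energy condition, have arbitrarily small proper thickness and volume, and join two flat spacetimes along boundaries that are not isometric. Geometrized units are used throughout.

\section{Statement of Main Results}
\label{sec2}

The problem is local, so let $U\subset\mathbb{R}^{n+1}$ be open with $n\geq 2$. Let $z$ be a nonzero linear function with kernel $\Pi$, and set $\Sigma=U\cap\Pi$. Suppose that $g_{\pm}$ are Lorentzian metrics on $U\cap\{\pm z\geq 0\}$ which are smooth up to $\Sigma$, and denote by $h_{\pm}$ their pullbacks to $\Sigma$. No relation between $g_+$ and $g_-$ is assumed. The wall is called \textit{timelike} if both $h_+$ and $h_-$ are Lorentzian.

A sequence of smooth Lorentzian metrics $g_i$ on $U$ will be called a \textit{wall sequence} if it has the following two properties.
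\begin{itemize}
\item[(W1)] $g_i\rightarrow g_{\pm}$ in $C^1$ on compact subsets of $U\setminus\Sigma$.
\item[(W2)] There are a linear function $t$ and a constant $c$, such that the Euclidean length of every $g_i$-causal vector $v$ satisfies $|v|\leq c|dt(v)|$.
\end{itemize}
The second property states that signals have bounded coordinate speed. It passes to $g_{\pm}$, and all metrics are time-oriented so that $t$ increases to the future. Recall that the null energy condition is the inequality $\operatorname{Ric}(v,v)\geq 0$ for null vectors $v$. It is implied by the weak energy condition, which asks that the Einstein tensor satisfy $G(v,v)\geq 0$ for causal $v$. It is also implied by the dominant and strong energy conditions, with any cosmological constant.

A thick slab of spacetime may always be compressed into a thin coordinate layer, and so a geometric notion of thinness is needed. We will say that a wall sequence is \textit{transparent} if the following holds at each $p\in\Sigma$.
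\begin{itemize}
\item[(T)] Each of $g_{\pm}(p)$ has a future timelike vector with $dz>0$. Moreover, for every neighborhood $V$ of $p$ there is a $\delta>0$ such that, for all large $i$, some future $g_i$-causal curve in $V$ runs from $\{z\leq-\delta\}$ to $\{z\geq\delta\}$.
\end{itemize}
The first sentence is automatic for timelike walls, and for null or spacelike walls it says that $\{z>0\}$ is the future side. The second says that the crossing time tends to zero. Note that crossing is required in one direction only, and that the curves need not be geodesics.

\begin{theorem}\label{thm1}
If a transparent wall sequence satisfies the null energy condition, then
\begin{equation}
h_+=h_-\quad\text{ on }\quad\Sigma.
\end{equation}
\end{theorem}

\begin{remark}
Conditions (W2) and (T) are conformally invariant. They hold, for example, if the $g_i$ are conformal to metrics of the form
\begin{equation}
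dz^2-N_i^2dt^2+(\gamma_i)_{ab}\left(dy^a+X_i^a dt\right)\left(dy^b+X_i^b dt\right)
\end{equation}
with $C^{-1}\leq N_i\leq C$, $|X_i|\leq C$, and $(\gamma_i)_{ab}\geq C^{-1}\delta_{ab}$. In this case the wall is crossed by the integral curves of $\partial_t-X_i+N_i\partial_z$. The metrics may oscillate arbitrarily inside the wall.
\end{remark}

Consider now a timelike wall. Let $\nu_{\pm}$ be the unit normals to $\Sigma$ with $dz(\nu_{\pm})>0$, and put $K_{\pm}=g_{\pm}(\nabla\nu_{\pm},\cdot)$ on $T\Sigma$. By Theorem \ref{thm1} the limit metric is Lipschitz in Gaussian normal coordinates, and the singular part of its Einstein tensor is given by \eqref{second}, see \cite{GerochTraschen,Israel}. A wall sequence will be called \textit{uniformly transparent} if there is a fixed open cone $\mathcal{O}\subset\mathbb{R}^{n+1}$, containing a vector with $dz>0$, whose elements are future timelike for every $g_i$ at every point. Thus the light cones neither open up nor close up. Clearly this implies (T).

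\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, if the wall is timelike then its surface energy density is nonnegative in the sense that
\begin{equation}\label{density}
\mathcal{S}(\nabla^h t,\nabla^h t)\geq 0.
\end{equation}
If in addition $n\geq 3$ and the sequence is uniformly transparent, then
\begin{equation}\label{wec}
\mathcal{S}(w,w)\geq 0\quad\text{ for every causal vector }w\in T\Sigma.
\end{equation}
\end{theorem}

\begin{remark}
Only the null energy condition is assumed for the $g_i$, yet the wall satisfies the weak energy condition. The reason is that a null vector transverse to $\Sigma$ has a timelike tangential part. The tensor $\mathcal{S}$ is the source seen from outside the wall. We do not claim that the stress-energy tensors of the $g_i$ converge to it.
\end{remark}

It is equally natural to measure the thickness of a timelike wall by proper length along its normal geodesics. The next result shows that with this notion the conjecture is false for the weak energy condition, and hence for the null energy condition. Let $(\mathbb{T}^2,|dy|^2)$ be a flat torus, and for constants $a_{\pm}>0$ consider the flat Rindler metrics
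\begin{equation}\label{rindler}
g_{\pm}=dz^2-(1+|z|)^2dt^2+a_{\pm}^2|dy|^2,\quad\quad\quad \pm z\geq 0.
\end{equation}

\begin{theorem}\label{thm3}
For any $a_{\pm}>0$, $T>0$, and $\ell\in(0,1)$ there is a smooth Lorentzian metric
\begin{equation}\label{ansatz}
g=dz^2-N(z)^2dt^2+a(t,z)^2|dy|^2,\quad\quad |t|<T,\quad |z|<1,\quad y\in\mathbb{T}^2,
\end{equation}
which satisfies the weak energy condition and agrees with \eqref{rindler} for $|z|\geq\ell$. The positive functions $N$, $a$, and $N/a$ are bounded above by a constant depending only on $a_{\pm}$.
\end{theorem}

\begin{remark}
Letting $\ell\rightarrow 0$ produces a wall sequence whose proper thickness and spacetime volume are $O(\ell)$. If $a_+\neq a_-$ then $h_{\pm}=-dt^2+a_{\pm}^2|dy|^2$ have different volumes, so that no identification of the two boundaries restores \eqref{first}. In particular (T) cannot be removed from Theorem \ref{thm1}. The examples have planar symmetry but are not static, in agreement with \cite{MarolfYaida}. Their pressures exceed their energy density. We do not know whether small proper thickness alone implies \eqref{first} under the dominant energy condition.
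\end{remark}

\section{Review of Causal Curves and the Area Theorem}
\label{sec3}

Here we collect the tools used in the proofs, in the form in which they will be needed. Set $m=n-1$, and write $I_i^+$, $J_i^+$ for the chronological and causal futures with respect to $g_i$.\medskip

\noindent\textbf{Limit Curves.} Causal curves are taken to be future directed and Lipschitz, see \cite{Minguzzi} for the standard facts about them. When parameterized by $t$ they are $c$-Lipschitz by (W2). Hence a causal curve with both endpoints in a Euclidean ball $\overline{B}_r$ lies in the concentric ball $\overline{B}_{(1+2c)r}$. If the larger ball is contained in $U$, then the Arzel\`a-Ascoli theorem shows that the causal relation of each $g_i$ is closed on $\overline{B}_r$.

In the same way, if $\gamma_i$ are $g_i$-causal curves in a compact subset of $U$, then a subsequence converges uniformly. Any curve $\gamma$ obtained in this manner will be called a \textit{limit curve}. By convexity of the cones, its velocity lies almost everywhere in
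\begin{equation}
\mathcal{C}=\{v\mid |v|\leq c\,dt(v)\},
\end{equation}
and is future causal for $g_{\pm}$ almost everywhere off $\Sigma$. Furthermore $\dot{\gamma}\in\Pi$ at almost every time for which $\gamma\in\Sigma$, since the Lipschitz function $z\circ\gamma$ has vanishing derivative almost everywhere on its zero set. Suppose now that the $\gamma_i$ are null geodesics. In the parameter $t$ they satisfy
\begin{equation}
\ddot{\gamma}_i=-\Gamma_i(\dot{\gamma}_i,\dot{\gamma}_i)+dt\left(\Gamma_i(\dot{\gamma}_i,\dot{\gamma}_i)\right)\dot{\gamma}_i,
\end{equation}
where $\Gamma_i$ denotes the Christoffel symbols. By (W1) the convergence is then $C^1$ away from $\Sigma$, and there $\gamma$ is a null geodesic of $g_{\pm}$.

\begin{lemma}\label{cross}
Let $z(x)<0=z(q)<z(y)$, and suppose that the straight segments $xq$ and $qy$ lie in $U$ and are future timelike for $g_-$ and $g_+$ respectively.
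\begin{enumerate}
\item If the wall sequence is transparent, then $y\in J_i^+(x)$ for large $i$.
\item If it is uniformly transparent and $q_i\rightarrow q$, then $q_i\in J_i^+(x)$ and $y\in J_i^+(q_i)$ for large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed ball $V$ about $q$ so small that the segments from $x$ to $V\cap\{z\leq 0\}$, and from $V\cap\{z\geq 0\}$ to $y$, are timelike. Let $\delta$ be given by (T). Those segments whose endpoint in $V$ has $|z|\geq\delta$ form a compact family disjoint from $\Sigma$, and so they are all $g_i$-timelike for large $i$. Attaching two of them to the curve provided by (T) proves (1).

For (2) take a short vector $v\in\mathcal{O}$ with $dz(v)>0$. For large $i$ the segment from $x$ to $q-v$ is $g_i$-timelike, and the segment from $q-v$ to $q_i$ has its direction in $\mathcal{O}$. The other relation is obtained by passing through $q+v$.
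\end{proof}

\noindent\textbf{The Area Theorem.} We will use the following fact \cite[Theorem 10.51]{ONeill}. If $S$ is a spacelike submanifold without boundary and $q\notin I^+(S)$, then any causal curve from $S$ to $q$ is a null geodesic which is normal to $S$ and has no focal point before $q$.

Fix a smooth spacetime $(U,g)$. Let $S\subset\{z<0\}$ be a spacelike $m$-dimensional submanifold without boundary, with a future null normal field $k$ and null expansion $\theta=\operatorname{div}_S k$. Let $Z$ be a level set of $z$ in $\{z>0\}$, and let $\pi$ be a smooth map from an open subset of $Z$ to a Riemannian $m$-manifold $B$. Given $L>0$, a point $y\in B$ will be called \textit{$L$-accessible} if there is a null geodesic $\gamma$, leaving $S$ in the direction $k$, with the following properties.
\begin{itemize}
\item It first meets $Z$ at a point $q\in\pi^{-1}(y)$, and does so transversally.
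\item $q\notin I^+(S)$.
\item The Jacobian of $d\pi$ on the spacelike $m$-plane $T_qZ\cap\dot{\gamma}^{\perp}$ is at most $L$.
\end{itemize}

\begin{lemma}\label{area}
If $g$ satisfies the null energy condition and $\theta\leq 0$ on $S$, then the set of $L$-accessible points has outer measure at most $L|S|_g$.
\end{lemma}

\begin{proof}
The points of $S$ whose geodesics first meet $Z$ transversally, and within the domain of $\pi$, form an open set. On this set the point of intersection defines a smooth map $\Psi$. For $X\in TS$ we have $d\Psi(X)=Y_X+\mu\dot{\gamma}$ for some $\mu\in\mathbb{R}$, where $Y_X\perp\dot{\gamma}$ is the Jacobi field of the congruence with initial value $X$. Thus $d\Psi$ takes values in $TZ\cap\dot{\gamma}^{\perp}$, and
\begin{equation}
g(d\Psi(X),d\Psi(X'))=g(Y_X,Y_{X'}).
\end{equation}
The Jacobian of $\Psi$ is therefore the area element of the congruence, whose logarithmic derivative in an affine parameter is the expansion. If $\Psi(x)\notin I^+(S)$ then there is no earlier focal point. The Raychaudhuri equation
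\begin{equation}
\theta'=-|\chi|^2-\operatorname{Ric}(\dot{\gamma},\dot{\gamma})\leq 0,
\end{equation}
in which $\chi$ is the null second fundamental form, then shows that the Jacobian of $\Psi$ at $x$ is at most 1. Hence each $L$-accessible point is the image under $\pi\circ\Psi$ of a point where this map has Jacobian at most $L$. The result follows from the area formula.
\end{proof}

This will be applied to wall sequences as follows. Suppose that $S$ is the interior of a compact disc in $\{z<0\}$ on which $\theta<0$ with respect to $g_-$. By (W1), for large $i$ there is a $g_i$-null normal field $k_i\rightarrow k$ with negative expansion. Assume that each point of a set $E\subset B$ is $L$-accessible with respect to $g_i$ for all large $i$, where the threshold may depend on the point. Since outer measure is continuous along increasing unions, Lemma \ref{area} gives
\begin{equation}\label{arealimit}
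|E|\leq L\lim_{i\rightarrow\infty}|S|_{g_i}=L|S|_{g_-}.
\end{equation}

\section{Continuity of the Induced Metric}
\label{sec4}

Throughout this section the hypotheses of Theorem \ref{thm1} are in force, and a point $p\in\Sigma$ is fixed. A closed convex cone $\mathcal{W}\subset\Pi$ will be called a \textit{wall cone} at $p$ if it has two properties. It contains the future causal vectors of $g_{\pm}(p)$ that are tangent to $\Sigma$, and in some neighborhood of $p$ every limit curve has velocity in $\mathcal{W}$ at almost every time that it lies on $\Sigma$. For instance, $\mathcal{C}\cap\Pi$ is a wall cone. A nonzero covector $\xi\in\Pi^*$ is \textit{admissible} if it is positive on $\mathcal{W}\setminus\{0\}$ for some wall cone $\mathcal{W}$. The admissible covectors form an open set. This set is nonempty, as it contains $dt|_{\Pi}$ if $\mathcal{C}\cap\Pi\neq\{0\}$, and contains all nonzero covectors otherwise.

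We begin by constructing a model wavefront from an admissible $\xi$. Let $g$ be either of $g_{\pm}(p)$. The future causal vectors of $g$ with $dz=1$ form a closed convex set, which is nonempty by (T) and whose recession cone lies in $\mathcal{W}$. Any linear extension of $\xi$ therefore attains its minimum over this set at some vector $k$. After subtracting a multiple of $dz$, we obtain an extension that vanishes at $k$ and is nonnegative on nearby future causal vectors. By convexity it is nonnegative on the whole future cone. It follows that $k$ is null, and that this extension is a positive multiple of $-g(k,\cdot)$. In particular
\begin{equation}
P:=\ker\xi=\Pi\cap k^{\perp}
\end{equation}
is spacelike for both metrics. Write $\sigma_{\pm}=h_{\pm}|_P$.

Now let $Q$ be any symmetric bilinear form on $\Pi$, and define
\begin{equation}
\varphi(x)=\xi(x-p)+\tfrac{1}{2}Q(x-p,x-p),\quad\quad\quad x\in\Sigma.
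\end{equation}
Since $dz(k)\neq 0$, the method of characteristics gives smooth solutions near $p$ of
\begin{equation}
g_{\pm}(\nabla u_{\pm},\nabla u_{\pm})=0\quad\text{ on }\{\pm z\geq 0\},\quad\quad\quad u_{\pm}=\varphi\quad\text{ on }\Sigma,
\end{equation}
whose differentials at $p$ are the extensions just found. On a small ball $V$ about $p$, the fields $k_{\pm}=-\nabla u_{\pm}$ are future null with $dz(k_{\pm})>0$, and $d\varphi$ is positive on $\mathcal{W}\setminus\{0\}$. Let $u$ be the Lipschitz function that equals $u_{\pm}$ on the two sides. A curve which follows $k_-$ to $\Sigma$ and then follows $k_+$ will be called a \textit{generator}.

\begin{lemma}\label{calibrate}
If $V$ is sufficiently small then $u$ is nondecreasing along every limit curve in $V$. If it is constant, then the curve is part of a generator.
\end{lemma}

\begin{proof}
Almost everywhere off $\Sigma$ we have $(u\circ\gamma)'=-g_{\pm}(k_{\pm},\dot{\gamma})\geq 0$, with equality only when $\dot{\gamma}$ is a positive multiple of $k_{\pm}$. Almost everywhere on $\Sigma$ we have $(u\circ\gamma)'=d\varphi(\dot{\gamma})>0$. Thus if $u\circ\gamma$ is constant, then $\gamma$ lies on $\Sigma$ for a set of times of measure zero and otherwise follows $k_{\pm}$. In this case $z\circ\gamma$ is strictly increasing, so that $\Sigma$ is met at most once.
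\end{proof}

The generators identify the surfaces $\Lambda_s=\{u=0,\,z=s\}$ near $p$. For small $s\neq 0$, let $\mathcal{A}(s)$ be the area element of $\Lambda_s$ pulled back in this way to $P=T_p\Lambda_0$. The one-sided limits $\mathcal{A}(0^{\pm})$ are the area elements of $\sigma_{\pm}$, and the expansions $\theta_{\pm}$ of $k_{\pm}$ satisfy
\begin{equation}\label{logA}
(\log\mathcal{A})'(0^{\pm})=\frac{\theta_{\pm}(p)}{dz(k_{\pm})}.
\end{equation}
Moreover
\begin{equation}\label{thetaQ}
\theta_{\pm}(p)=-\operatorname{tr}_{\sigma_{\pm}}\left(\nabla^2u_{\pm}|_P\right)=\vartheta_{\pm}-\operatorname{tr}_{\sigma_{\pm}}\left(Q|_P\right).
\end{equation}
Here $\vartheta_{\pm}$ involves only the Christoffel symbols of $g_{\pm}$ and the covector $du_{\pm}(p)$, and so it is independent of $Q$. The main step is to show that a converging wavefront cannot gain area by passing through the wall.

\begin{lemma}\label{nogain}
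If $\theta_-(p)<0$, then $\mathcal{A}(\varepsilon)\leq\mathcal{A}(-\delta)$ for all sufficiently small $\varepsilon,\delta>0$.
\end{lemma}

\begin{proof}
Shrink $V$ so that there are constant vectors $T_{\pm}$ which are future timelike for $g_{\pm}$ there, and choose $r$ with $\overline{B}_{(1+2c)r}(p)\subset V$. Take $\varepsilon$ and $\delta$ so small that the generator through $p$ stays in $B_r(p)$ between $\Lambda_{-\delta}$ and $\Lambda_{\varepsilon}$, and has $\theta_-<0$ where it meets $\Lambda_{-\delta}$. Let $S\subset\Lambda_{-\delta}$ be a small closed disc about this last point, and put $Z=\{z=\varepsilon\}$.

For $x\in S$ and $|s|\leq s_0$, follow the vector field $k_-+sT_-$ from $x$ to $\Sigma$, and then follow $k_++sT_+$ until reaching a point $\Phi(x,s)\in Z$. The map $\Phi$ is smooth by transversality. Along the curve just described, $u$ changes at the rate $s\,du_{\pm}(T_{\pm})$. Hence $u\circ\Phi$ has the sign of $s$, and $\partial_s(u\circ\Phi)>0$ at $s=0$. Since $\Phi(\cdot,0)$ is a diffeomorphism onto a disc $S'\subset\Lambda_{\varepsilon}$, we may take $S$ and $s_0$ so small that $\Phi$ is an embedding into $Z\cap B_r(p)$. On the interior of its image define
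\begin{equation}
\pi(\Phi(x,s))=\Phi(x,0)\in S',
\end{equation}
and give $S'$ the metric induced by $g_+$.

Fix an interior point $x\in S$. For $s>0$ the curve from $x$ to $\Phi(x,s)$ is timelike on both sides of the wall. Applying Lemma \ref{cross} (1) to points on it just before and after $\Sigma$, and (W1) to the remainder, shows that $\Phi(x,s)\in J_i^+(S)$ for large $i$. Therefore
\begin{equation}
s_i=\min\left\{s\in[-s_0,s_0]\mid\Phi(x,s)\in J_i^+(S)\right\}
\end{equation}
exists for large $i$, and $\limsup s_i\leq 0$. Let $\gamma_i$ be a $g_i$-causal curve from $S$ to $q_i=\Phi(x,s_i)$. Any subsequential limit lies in $V$, starts where $u=0$, and ends where $u\leq 0$. By Lemma \ref{calibrate} it is a generator ending at $\Phi(x,0)$. It follows that $s_i\rightarrow 0$, and that the full sequence $\gamma_i$ converges to the generator from $x$ to $\Phi(x,0)$.

For large $i$ we have $s_i>-s_0$. Since $I_i^+(S)$ is open, minimality of $s_i$ gives $q_i\notin I_i^+(S)$. Furthermore $\gamma_i$ starts in the interior of $S$, and so it is a null geodesic normal to $S$. The convergence is then $C^1$ away from $\Sigma$. Consequently $\gamma_i$ leaves $S$ along the null normal which is close to $k_-$, and it first meets $Z$ at $q_i$, transversally. In addition the planes $T_{q_i}Z\cap\dot{\gamma}_i^{\perp}$ converge to $T_{\Phi(x,0)}S'$, on which $d\pi$ is the identity.

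Thus for any $L>1$, the point $\Phi(x,0)$ is $L$-accessible from the interior of $S$ for all large $i$. Applying \eqref{arealimit} and letting $L\rightarrow 1$ produces
\begin{equation}
|S'|_{g_+}\leq|S|_{g_-}.
\end{equation}
The lemma follows by shrinking $S$ to its center.
\end{proof}

\begin{proposition}\label{match}
For every admissible $\xi$ and every $Q$,
\begin{equation}
\sigma_+=\sigma_-,\quad\quad\quad\theta_+(p)\leq\theta_-(p).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{thetaQ} there are forms $Q$ with $\theta_-(p)<0$. For any such form, letting $\delta\rightarrow 0$ in Lemma \ref{nogain} gives
\begin{equation}\label{oneside}
\mathcal{A}(\varepsilon)\leq\mathcal{A}(0^-)\quad\text{ for small }\varepsilon>0,
\end{equation}
and in particular $\mathcal{A}(0^+)\leq\mathcal{A}(0^-)$. The hypotheses of Theorem \ref{thm1} are preserved when $(t,z)$ is replaced by $(-t,-z)$. This interchanges the two sides and makes $-\xi$ admissible, while leaving $P$ unchanged. The opposite inequality therefore holds as well, so that $\sigma_+$ and $\sigma_-$ have the same area element.

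Now \eqref{oneside} reads $\mathcal{A}(\varepsilon)\leq\mathcal{A}(0^+)$, and \eqref{logA} yields $\theta_+(p)\leq 0$. In view of \eqref{thetaQ}, we have shown for every symmetric form $Q$ on $P$ that
\begin{equation}\label{halfspace}
\operatorname{tr}_{\sigma_-}Q>\vartheta_-\quad\quad\Rightarrow\quad\quad\operatorname{tr}_{\sigma_+}Q\geq\vartheta_+.
\end{equation}
One half-space can lie inside another only if their defining linear functionals are positively proportional. Hence $\sigma_+$ is a multiple of $\sigma_-$, and equality of the area elements gives $\sigma_+=\sigma_-$. Then \eqref{halfspace} implies $\vartheta_+\leq\vartheta_-$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{match}, the quadratic form $h_+-h_-$ at $p$ vanishes on $\ker\xi$ for a nonempty open set of covectors $\xi$. Since $\dim\Pi\geq 2$, the union of these kernels has nonempty interior in $\Pi$. Therefore $h_+=h_-$ at $p$.
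\end{proof}

\section{Signal Speed Along the Wall and the Surface Energy Condition}
\label{sec5}

Proposition \ref{match} controls the surface energy only for observers corresponding to admissible covectors. The light cones inside the wall are allowed to be wider than those of $h$, so a priori not every timelike covector is admissible. We now show that wider cones cannot be used to gain time. The idea is that a fast signal in the wall would radiate a head wave, as in seismic refraction, and this wave would have more area than the rays which feed it.

\begin{proposition}\label{speed}
Let $n\geq 3$, and consider a uniformly transparent wall sequence which satisfies the null energy condition and has a timelike wall. Then the velocity of any limit curve is future causal for $h$, at almost every time that the curve lies on $\Sigma$.
\end{proposition}

\begin{proof}
Fix $p\in\Sigma$ and take it as the origin. By Theorem \ref{thm1} there are continuous coordinates $(\tau,y,\zeta)\in\mathbb{R}\times\mathbb{R}^m\times\mathbb{R}$, linear on each side of $\Pi$, in which
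\begin{equation}\label{mink}
g_{\pm}(p)=-d\tau^2+|dy|^2+d\zeta^2.
\end{equation}
They may be chosen so that $\zeta$ has the sign of $z$, and so that on $\Pi$ the function $\tau$ is a positive multiple of $t$. Write $Y=(y,\zeta)$, and let $\Delta$ denote the increment of a quantity along a curve. Near $p$, a limit curve satisfies $|\dot{Y}|\leq(1+o(1))\dot{\tau}$ almost everywhere off $\Sigma$, and $|\dot{Y}|\leq C\dot{\tau}$ almost everywhere on $\Sigma$. Thus for small $r$ there is a least constant $c(r)<\infty$ such that
\begin{equation}
|\Delta Y|\leq c(r)\Delta\tau
\end{equation}
for all limit curves in $B_r(p)$. Set $\bar{c}=\lim_{r\rightarrow 0}c(r)$. Since $p$ is arbitrary and subarcs of limit curves are limit curves, it is enough to show that $\bar{c}\leq 1$. Suppose instead that $\alpha=1/\bar{c}<1$, and let $\beta=\sqrt{1-\alpha^2}$.

We first reduce to a flat model. Choose limit curves $\gamma^j\subset B_{1/j}(p)$ with $|\Delta Y|/\Delta\tau\rightarrow\bar{c}$. For large $j$ they must meet $\Sigma$, say at $p_j$. Translate $p_j$ to the origin, dilate by $r_j^{-1}$ where $r_j=|\Delta Y|\rightarrow 0$, and multiply the metrics by $r_j^{-2}$. These operations preserve the null energy condition, (W2), and the cone $\mathcal{O}$. After passing to a subsequence, the dilated curves converge to a curve with $|\Delta Y|=1$ and $\Delta\tau=\alpha$, whose speed is at most $\bar{c}$. This must be a straight segment of speed $\bar{c}$. It lies in $\Pi$, because off $\Pi$ its speed is at most 1.

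For each $j$ select an index $i(j)$ for which the rescaled metric $g_{i(j)}$ has the following three properties on the closed ball of radius $r_j^{-1/2}$. It is within $1/j$ of the rescaled $g_{\pm}$ in $C^1$ where $|z|\geq 1/j$. It has a causal curve within $1/j$ of the dilated $\gamma^j$. Lastly, each of its causal curves is within $1/j$ of a dilated limit curve. The first and third properties hold for all large $i$, by (W1) and compactness, and the second holds for infinitely many $i$. After a translation along $\Pi$ and a rotation of $y$, we obtain on arbitrarily large balls a uniformly transparent wall sequence, again denoted $g_i$, such that
\begin{itemize}
\item[(a)] the limit metric on each side is \eqref{mink},
\item[(b)] every limit curve satisfies $\Delta\tau\geq\alpha|\Delta Y|$,
\item[(c)] there are $g_i$-causal curves converging to $s\mapsto(\alpha s,se_1,0)$, $0\leq s\leq 1$.
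\end{itemize}
All points and curves below lie in a fixed bounded set.

Next we choose the source and the target. For $w\in\mathbb{R}^m$ write $w=(w_1,w')$, and set
\begin{equation}
D_0=3+\frac{2\alpha}{\beta},\quad\quad\kappa=\frac{\alpha}{8D_0},\quad\quad f(w)=\alpha w_1+\kappa\left(\frac{\beta^2}{2}w_1^2-|w'|^2\right).
\end{equation}
Given a small $\eta>0$, consider the disc
\begin{equation}
S=\left\{\left(f(w)-\beta^{-1}-\eta^2,\ w-\tfrac{\alpha}{\beta}e_1,\ -1\right)\ \Big|\ |w|\leq r_0\right\}.
\end{equation}
At $w=0$ its induced metric is $\beta^2dw_1^2+|dw'|^2$. Both future null expansions there have the sign of the trace of $\partial^2f$ in this metric, which is $\kappa(1-2(m-1))<0$ since $m\geq 2$. We may therefore fix $r_0\leq 1$, independent of $\eta$, so that $S$ is spacelike with negative null expansions. Let $Z=\{\zeta=1\}$ and $\pi(\tau,y,1)=y$, and put
\begin{equation}
E=\left\{\left(s+\tfrac{\alpha}{\beta}\right)e_1+v\ \Big|\ 0<s<1,\ v\perp e_1,\ |v|<\eta\right\}\subset\mathbb{R}^m.
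\end{equation}

Fix $y\in E$, with parameters $s$ and $v$. In the metric \eqref{mink} the origin is in the chronological future of the center of $S$. Likewise $(\tau,y,1)$ is in the chronological future of $(\alpha s,se_1,0)$ whenever $\tau>\alpha s+\sqrt{\beta^{-2}+|v|^2}$. By (c) and Lemma \ref{cross} (2), any such point $(\tau,y,1)$ belongs to $J_i^+(S)$ for large $i$. Let $q_i=(\tau_i,y,1)$ be the earliest point of $J_i^+(S)$ on the line $\pi^{-1}(y)$. The $\tau_i$ are bounded below since $t$ increases along causal curves, and for large $i$
\begin{equation}\label{upper}
\tau_i\leq\alpha s+\beta^{-1}+\eta^2.
\end{equation}
As $q_i\notin I_i^+(S)$, a causal curve $\gamma_i$ from $S$ to $q_i$ is a null geodesic.

Let $\gamma$ be any subsequential limit of the $\gamma_i$, and let $w$ be the parameter of its initial point. Off the wall $\gamma$ is straight, so it cannot leave the wall and later return. It therefore consists of a null segment from $S$ to the wall, a possibly trivial arc within the wall, and a null segment from the wall to $Z$. Denote by $d_1$, $d_2$ the lengths of the $y$-displacements of the two segments. Applying (b) to the middle arc gives
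\begin{align}\label{lower}
\begin{split}
\Delta\tau&\geq\sqrt{1+d_1^2}+\sqrt{1+d_2^2}+\alpha\left(|\Delta y|-d_1-d_2\right)\\
&=2\beta+\alpha|\Delta y|+F(d_1)+F(d_2),
\end{split}
\end{align}
where $F(d)=\sqrt{1+d^2}-\alpha d-\beta$ is nonnegative and tends to infinity with $d$. Set $D=s+2\alpha/\beta$, so that $\Delta y=De_1+v-w$ and $|\Delta y|\leq D_0$. Since $\beta^{-1}=\beta+\alpha^2/\beta$, inequality \eqref{upper} implies
\begin{equation}\label{upper2}
\Delta\tau\leq 2\beta+\alpha D+2\eta^2-f(w).
\end{equation}
Furthermore, the elementary inequality $|X'|^2\leq 2|X|(|X|-X_1)$ with $X=\Delta y$ yields
\begin{equation}\label{transverse}
\alpha\left(|\Delta y|-D+w_1\right)\geq\frac{\alpha}{2D_0}|v-w'|^2\geq 2\kappa|w'|^2-4\kappa\eta^2.
\end{equation}
Combining \eqref{lower}, \eqref{upper2}, and \eqref{transverse} we find
\begin{equation}
\kappa\left(\frac{\beta^2}{2}w_1^2+|w'|^2\right)+F(d_1)+F(d_2)\leq 3\eta^2.
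\end{equation}
Hence $|w|<C_1\eta$ and $\sqrt{1+d_2^2}<L$, where $C_1$ and $L$ depend only on $\alpha$.

Take $\eta$ so small that $C_1\eta<r_0$, and let $S_{\eta}\subset S$ be the open disc $\{|w|<C_1\eta\}$. The preceding bounds hold for every subsequential limit, and the convergence is $C^1$ away from the wall. Thus for all large $i$, the geodesic $\gamma_i$ leaves $S_{\eta}$ along the null normal with $d\zeta>0$, and first meets $Z$ at $q_i$, transversally. The Jacobian of $d\pi$ on $TZ\cap\dot{\gamma}^{\perp}$ equals $\sqrt{1+d_2^2}$. It follows that $y$ is $L$-accessible from $S_{\eta}$ for all large $i$, and \eqref{arealimit} gives
\begin{equation}
\omega_{m-1}\eta^{m-1}=|E|\leq L|S_{\eta}|\leq L\,\omega_m(C_1\eta)^m,
\end{equation}
where $\omega_j$ is the volume of the unit $j$-ball. This is impossible for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $w\in T_p\Sigma$ be a future unit timelike vector such that $\xi=-h(w,\cdot)$ is admissible, and use the notation of Section \ref{sec4}. Extend $w$ as the unit normal of $\Lambda_0$ within $(\Sigma,h)$. Along $\Lambda_0$ the fields $k_{\pm}$ are proportional to $w+\nu_{\pm}$, with factor 1 at $p$. Hence
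\begin{equation}
\theta_{\pm}(p)=\operatorname{div}_{\Lambda_0}w+\operatorname{tr}_PK_{\pm}.
\end{equation}
The first term on the right is intrinsic to $(\Sigma,h)$, and so by Theorem \ref{thm1} it is the same for both sides. Since $\operatorname{tr}_h[K]=-[K](w,w)+\operatorname{tr}_P[K]$, formula \eqref{second} and Proposition \ref{match} give
\begin{equation}\label{israelpositive}
8\pi\mathcal{S}(w,w)=-\operatorname{tr}_P[K]=\theta_-(p)-\theta_+(p)\geq 0.
\end{equation}
The covector $dt|_{\Pi}$ is admissible, and \eqref{density} follows.

Assume now the additional hypotheses. By Proposition \ref{speed}, any closed convex cone in $\Pi$ whose interior contains the nonzero future causal vectors of $h(p)$ is a wall cone. Therefore $-h(w,\cdot)$ is admissible for every future timelike $w$. Inequality \eqref{wec} then follows from \eqref{israelpositive} and continuity.
\end{proof}

\section{Opaque Walls With Discontinuous Induced Metric}
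\label{sec6}

The examples of Theorem \ref{thm3} are built in two stages. On each side, a static layer lowers the lapse to an arbitrarily small value. The region between the layers then experiences almost no proper time, so that the energy condition there has to be arranged only on a single slice.

For a metric of the form \eqref{ansatz}, let a prime denote $\partial_z$ and a dot denote $N^{-1}\partial_t$. In the orthonormal frame $N^{-1}\partial_t$, $\partial_z$, $a^{-1}\partial_{y^1}$, $a^{-1}\partial_{y^2}$, the warped product formulas show that the nonzero components of the Einstein tensor are
\begin{align}\label{einstein}
\begin{split}
G_{00}&=-\frac{2a''}{a}+\frac{\dot{a}^2-a'^2}{a^2},\quad\quad\quad G_{01}=-\frac{2(\dot{a})'}{a},\\
G_{11}&=-\frac{2\ddot{a}}{a}+\frac{2N'a'}{Na}-\frac{\dot{a}^2-a'^2}{a^2},\\
G_{22}&=G_{33}=\frac{N''}{N}+\frac{a''-\ddot{a}}{a}+\frac{N'a'}{Na}.
\end{split}
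\end{align}
Where $G_{01}=0$, the weak energy condition states that $G_{00}$, $G_{00}+G_{11}$, and $G_{00}+G_{22}$ are nonnegative. We will say that the condition is \textit{strict} at a point if $G(v,v)>0$ for all nonzero causal $v$, which is an open property.

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider first the layer on the side $z>0$. Choose a smooth function $b$ on $[\ell/2,1)$ with
\begin{equation}
b(\ell/2)=0,\quad\quad b''<0\ \text{ on }[\ell/2,\ell),\quad\quad b=1\ \text{ on }[\ell,1).
\end{equation}
Then $b$ is nondecreasing, and it is positive for $z>\ell/2$. Define
\begin{equation}
s(z)=1+\ell-\int_z^{\ell}b^{-2}.
\end{equation}
This function is increasing, equals $1+z$ for $z\geq\ell$, and tends to $-\infty$ as $z\rightarrow\ell/2$. Let $z_0\in(\ell/2,\ell)$ be its zero. For $0<\eta<e^{-1}$ let $W$ be a smooth, positive, nondecreasing, convex function with
\begin{equation}
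W(s)=\eta e^s\ \text{ for }s\leq 0,\quad\quad\quad W(s)=s\ \text{ for }s\geq 1.
\end{equation}
On $[0,1]$ one may take a regularized maximum of $\eta e^s$ and $s$. Now set
\begin{equation}\label{layer}
a=a_+b^{2/3},\quad\quad\quad N=b^{2/3}W(s(z)).
\end{equation}
The resulting static metric agrees with $g_+$ for $z\geq\ell$. Using $b^2s'=1$ in \eqref{einstein} produces
\begin{equation}\label{static}
G_{00}=-\frac{4b''}{3b},\quad\quad G_{11}=\frac{a'}{a}\left(\frac{a'}{a}+\frac{2N'}{N}\right),\quad\quad G_{00}+G_{22}=\frac{W''(s)}{b^4W(s)}.
\end{equation}
All three quantities are nonnegative, so the weak energy condition holds. It is strict for $\ell/2<z\leq z_0$. On this interval $N=\eta M$, where $M=b^{2/3}e^{s}$ does not depend on $\eta$. The layer on the side $z<0$ is obtained by reflection, with $a_-$ in place of $a_+$.

It remains to join the two layers. Fix $z_1\in(\ell/2,z_0)$. Extend $M$ and $a$ from $z_1\leq|z|\leq z_0$ to smooth positive functions $M$ and $a_0\leq\max(a_+,a_-)$ on $[-z_0,z_0]$. Choose nonnegative cut-off functions $\psi_1,\psi_2\in C_c^{\infty}((-z_0,z_0))$, with $\psi_1=1$ on $[-z_1,z_1]$ and $\psi_2=1$ on the support of $\psi_1$. For constants $A_1,A_2>0$ consider
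\begin{equation}\label{core}
dz^2-M^2d\tau^2+a^2|dy|^2,\quad\quad\quad a=a_0\left(1+A_1\psi_1M\tau-\tfrac{1}{2}A_2\psi_2M^2\tau^2\right).
\end{equation}
Let $G^0$ be the Einstein tensor of the static metric with $A_1=A_2=0$. At $\tau=0$, formulas \eqref{einstein} give
\begin{align}
\begin{split}
G_{00}&=G^0_{00}+A_1^2\psi_1^2,\quad\quad\quad\quad\quad\quad\ \ G_{01}=-2A_1(a_0\psi_1)'/a_0,\\
G_{11}&=G^0_{11}-A_1^2\psi_1^2+2A_2\psi_2,\quad\quad\ G_{22}=G^0_{22}+A_2\psi_2.
\end{split}
\end{align}
Since $G^0_{00}>0$ for $z_1\leq|z|\leq z_0$, we may choose $A_1$ so large that $G_{00}>0$ on all of $[-z_0,z_0]$. Next choose $A_2$ so large that $G$ is positive definite on the support of $\psi_1$. Away from this support $G-G^0$ is positive semidefinite, and $G^0$ satisfies the strict weak energy condition. Thus the condition is strict on the compact slice $\{\tau=0,\ |z|\leq z_0\}$. By continuity there is a $\tau_0>0$ such that \eqref{core} satisfies the weak energy condition, and $a_0/2\leq a\leq 2a_0$, for $|\tau|\leq\tau_0$.

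None of the choices in the last paragraph depend on $\eta$. Take $\eta\leq\tau_0/T$ and substitute $\tau=\eta t$ in \eqref{core}. This gives a metric of the form \eqref{ansatz} for $|t|<T$ and $|z|\leq z_0$, with $N=\eta M$, which coincides with the static layers near $z=\pm z_0$. Together with the layers on $|z|\geq z_0$ it defines the desired smooth metric. In the layers $N\leq 2$, $a\leq a_{\pm}$, and $N/a\leq 2/a_{\pm}$. Between them $a\leq 2\max(a_+,a_-)$, and both $N$ and $N/a$ are at most 1 once $\eta$ is sufficiently small.
\end{proof}

\end{document}
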